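\documentclass[11pt,a4paper]{article}
\usepackage{jcappub}

\newcommand{\dd}{{\rm d}}
\newcommand{\vrho}{\varrho}
\newcommand{\bvrho}{\bar{\varrho}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Neff}{N_{\mathrm{eff}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ov}[2]{\langle #1|#2\rangle}

\title{Neutrino decoupling with the full collision term at nearly linear cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The prediction $\Neff=3.0440$ rests on quantum kinetic equations whose collision term
has so far required $\cO(N^3)$ operations on a grid of $N$ momenta. We show that this exponent can
be lowered from three to one. The neutrino self-interaction term, with its full flavour structure
and Pauli blocking, factorises exactly into one-dimensional convolutions. It can therefore be
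evaluated in $\cO(N\log N)$ operations, either on a linear grid, where it conserves number and
energy and obeys an $H$-theorem, or in a Laguerre basis, where there is no quadrature error and no
cutoff. The terms involving massive electrons cost $\cO(N)$ operations up to powers of
$\log(N/\epsilon)$, for a tolerance $\epsilon$. We also obtain the whole Jacobian in $\cO(N^2)$
operations, and remove the cubic cost of implicit time steps. No assumption is made on the mixing
parameters, the neutrino asymmetries or the size of the spectral distortions. As a test, we compute
the energy transfer coefficient with Fermi-Dirac statistics in closed form, and it agrees with the
published numerical value. Our results are analytical, and we do not update the value of $\Neff$.}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}

About one second after the Big Bang, neutrinos lose thermal contact with the electromagnetic
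plasma. Electrons and positrons begin to annihilate before this process is over, so that neutrinos
receive a small part of their energy, in a way which depends on momentum and flavour. The outcome
fixes the effective number of neutrinos $\Neff$ and enters the weak rates which control primordial
nucleosynthesis. To predict it, one must solve quantum kinetic equations (QKEs) for the neutrino
density matrices~\cite{SiglRaffelt,Blaschke}.

Froustey, Pitrou and Volpe~\cite{FPV} were the first to do so with the complete matrix structure of
the collision term. They found $\Neff=3.0440$ with a precision of $10^{-4}$, in agreement with
refs.~\cite{Akita,Bennett}. Their calculation was accelerated by the adiabatic transfer of averaged
oscillations (ATAO) and by a direct evaluation of the Jacobian. On $N$ momenta, the collision term,
the Jacobian and the linear algebra then cost $\cO(N^3)$ operations each. For the first two, they
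related this exponent to the three independent energies of a two-body collision.

The cubic cost comes with the two-dimensional collision integrals of refs.~\cite{Hannestad,DHS},
and it is still that of the most recent grid calculations with full
self-interactions~\cite{Grohs,Fowler}. It limits the resolution in momentum, and it becomes
prohibitive when energetic neutrinos are injected. Several groups have therefore given up the grid.
One can assume thermal shapes for the spectra~\cite{Escudero}, simulate individual
particles~\cite{DSMC}, or fit parametrised spectra to Monte Carlo estimates of the collision
term~\cite{NBE,NBE2}. The last method gives the most precise value to date, $\Neff=3.04392$ with a
solver uncertainty of $2\times10^{-6}$~\cite{NBE}. These approaches bring either a modelling error
or a statistical one.

Our purpose is to show that the cubic cost can be removed from the deterministic calculation
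itself. The self-interaction kernels are usually written as piecewise polynomials on regions which
couple all four momenta. We find that each of them is a sum of three terms, one for each way of
pairing the particles, and that each term is separable on the whole physical domain. The collision
integral then becomes a succession of two convolutions. Table~\ref{tab:cost} lists the
consequences. The exponents obtained for the collision term and for its Jacobian cannot be improved,
since these objects have of order $N$ and $N^2$ entries.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|l|}
\hline
Task & Ref.~\cite{FPV} & This work\\
\hline\hline
Self-interactions, linear grid & $N^3$ & $N\log N$, same sum\\
Self-interactions, $N$ Laguerre modes & -- & $N\log N$, exact integral\\
Charged lepton terms, $m_e\neq0$ & $N^3$ & $N\lambda^6$, kernel evaluation included\\
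Whole Jacobian & $N^3$ & $N^2$ operations and kernel values\\
Linear system of an implicit step & $N^3$ & $N\lambda^6$ per iteration, see \eqref{eq:gmres}\\
\hline
\end{tabular}
\caption{\label{tab:cost}Order of the number of operations, for a fixed number of flavours. Here
$\lambda\equiv\ln(N/\epsilon)$, with $\epsilon$ the tolerance on the charged lepton terms.}
\end{table}

The closest earlier results concern the scalar Boltzmann equation for non-relativistic bosons.
Markowich and Pareschi~\cite{Markowich} reduced its cost to $\cO(N^2\log N)$, and Hu and
Ying~\cite{HuYing} reached $\cO(N\log^2N)$ by cutting the summation domain recursively into pieces
on which the sum is a double convolution. We are not aware of an application of such methods to
neutrino QKEs. Our factorisation needs no subdivision, which saves a logarithm. It also holds before
any discretisation, and this is what makes exact integration possible.

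Section~\ref{sec:QKE} sets out the collision term and section~\ref{sec:fact} establishes the
factorisation. The evaluation schemes and their costs are derived in section~\ref{sec:num}, and
section~\ref{sec:check} contains an analytical test. Longer derivations are placed in the
appendices. We set $\hbar=c=k_B=1$, and $C$ denotes constants which may change from line to line.

\section{Quantum kinetic equations}
\label{sec:QKE}

\subsection{Gain and loss terms}

We consider $N_\nu$ flavours in a homogeneous and isotropic universe. Neutrinos and antineutrinos
are described by matrices $0\le\vrho(p),\bvrho(p)\le1$, with the conventions of ref.~\cite{FPV}.
Electrons and positrons follow the distribution $f(E)=1/(e^{E/T}+1)$. The QKE has the form
\begin{equation}
\label{eq:QKE}
\left[\frac{\partial}{\partial t}-Hp\frac{\partial}{\partial p}\right]\vrho
=-i[\mathcal H,\vrho]+\mathcal I\,,\qquad
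\mathcal I=\{\Sigma^<,1-\vrho\}-\{\Sigma^>,\vrho\}\,.
\end{equation}
The Hamiltonian $\mathcal H$, the Hubble rate $H$ and the equation for $T$ involve a fixed number
of moments of $\vrho$, $\bvrho$ and $\mathcal I$, which cost $\cO(N)$ operations. The ATAO
projection acts on each momentum separately and also costs $\cO(N)$. With or without this
approximation, the problem is thus to compute $\Sigma^\lessgtr=\Sigma^\lessgtr_\nu+\Sigma^\lessgtr_e$.

We only write $\Sigma^<$. The matrix $\Sigma^>$ follows by replacing every occupation $\vrho$,
$\bvrho$, $f$ by one minus itself, and the antineutrino terms follow by exchanging $\vrho$ and
$\bvrho$. With the trilinear map
\begin{equation}
\label{eq:S}
\cS(A,B,D)\equiv ABD+DBA+\Tr(AB)\,D+\Tr(DB)\,A\,,
\end{equation}
the self-interaction term of refs.~\cite{Blaschke,FPV} is
\begin{multline}
\label{eq:Sigma9}
\Sigma^<_\nu(p_1)=\frac{8G_F^2}{p_1}\int\dd\Gamma\,\Big[
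\tfrac12(p_1\cdot p_2)(p_3\cdot p_4)\,\cS(\vrho_3,1-\vrho_2,\vrho_4)\\
+(p_1\cdot p_4)(p_2\cdot p_3)\,\cS(\vrho_3,\bvrho_4,1-\bvrho_2)\Big]\,,
\end{multline}
where $\vrho_j=\vrho(p_j)$ and
$\dd\Gamma=(2\pi)^4\delta^{(4)}(p_1+p_2-p_3-p_4)\prod_{j=2}^4\dd^3\vec p_j/[(2\pi)^32E_j]$. The
first line describes $\nu\nu$ scattering, symmetrised in $3\leftrightarrow4$. The second one
collects $\nu\bar\nu$ scattering and annihilation.

\subsection{Reduced collision integrals}

We use the momentum transfer parametrisation which is common in transport theory~\cite{AMY}. Pair
particle $1$ with a particle $j$, call the other two $k$ and $l$, and let $\vec q$ be the momentum
which flows between the pairs. The direction of $\vec p_j$ gives
$\dd\Omega_j=2\pi q\,\dd q/(p_1p_j)$. The other two directions, integrated against the delta
function, give $2\pi/(qp_kp_l)$ times an average $\langle\cdots\rangle$ over the azimuth around
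$\vec q$. Hence
\begin{equation}
\label{eq:phase}
\int\dd\Gamma\,(\cdots)=\frac{1}{64\pi^3p_1}\int\dd E_3\,\dd E_4\int\dd q\,\langle\cdots\rangle\,,
\end{equation}
where $q$ must form a triangle with $(p_1,p_j)$ and with $(p_k,p_l)$.

\paragraph{Self-interactions.}
The three pairings carry the energies
\begin{equation}
E=p_1+p_2=p_3+p_4\,,\qquad a=p_1-p_3=p_4-p_2\,,\qquad b=p_1-p_4=p_3-p_2\,.
\end{equation}
In the first line of \eqref{eq:Sigma9} we take $j=2$. Both scalar products equal $(E^2-q^2)/2$, and
$q$ runs from $\max(\abs{p_1-p_2},\abs{p_3-p_4})=\abs a+\abs b$ to $E$. In the second line we take
$j=4$. Both products equal $(q^2-b^2)/2$, and $q$ runs from $\abs b$ to
$\min(p_1+p_4,p_2+p_3)=E-\abs a$. We get
\begin{equation}
\label{eq:Sigma2}
\Sigma^<_\nu(p_1)=\frac{G_F^2}{32\pi^3p_1^2}\int\dd p_3\,\dd p_4
\left[\tfrac12K_s\,\cS(\vrho_3,1-\vrho_2,\vrho_4)+K_u\,\cS(\vrho_3,\bvrho_4,1-\bvrho_2)\right],
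\end{equation}
on the domain $p_2,p_3,p_4>0$, with
\begin{equation}
\label{eq:K}
K_s=\int_{\abs a+\abs b}^{E}\dd q\,(E^2-q^2)^2\,,\qquad
K_u=\int_{\abs b}^{E-\abs a}\dd q\,(q^2-b^2)^2\,.
\end{equation}
Up to normalisation, these are the piecewise polynomials of refs.~\cite{DHS,Grohs}. Both intervals
have length $E-\abs a-\abs b=2\min_jp_j$, and $p_j\cdot p_k\le2p_jp_k$, so that
\begin{equation}
\label{eq:Kbound}
0\le K_s,K_u\le32\,p_1p_2p_3p_4\,\min_jp_j\,.
\end{equation}

\paragraph{Charged leptons.}
Since the plasma is in equilibrium, its variables can be integrated out, as is done for instance in
refs.~\cite{JacksonLaine,Chluba}. This leaves
\begin{equation}
\label{eq:Sigmae}
\Sigma^<_e(p)=\frac{G_F^2}{8\pi^3p^2}\sum_{\sigma=+,\times}\int\dd p'
\left[W_\sigma^{\rm sc}(p,p')\,\mathcal G_\sigma\big(\vrho(p')\big)
+W_\sigma^{\rm ann}(p,p')\,\mathcal G_\sigma\big(1-\bvrho(p')\big)\right],
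\end{equation}
where $\mathcal G_+(A)=G_LAG_L+G_RAG_R$ and $\mathcal G_\times(A)=G_LAG_R+G_RAG_L$ contain the
Hermitian coupling matrices. The kernels $W$ depend on $T$ and $m_e$, so they change at each time
step. They are derived in appendix~\ref{app:W}.

\section{Factorisation of the self-interaction term}
\label{sec:fact}

\subsection{Separation of the three channels}

The limits in \eqref{eq:K} combine the energies of different pairings. They can be disentangled
because the integrands are even polynomials in $q$. Introduce the odd primitive
\begin{equation}
\label{eq:g}
g(c,q)\equiv\int_0^q\dd r\,(c^2-r^2)^2=c^4q-\frac23c^2q^3+\frac{q^5}{5}
=\frac{8c^5}{15}+\frac{(q-c)^3(3q^2+9qc+8c^2)}{15}\,.
\end{equation}
Each monomial of $g(c,u+v)$ is odd in exactly one of $u$ and $v$. Collecting them gives
\begin{equation}
\label{eq:split}
g(c,u+v)=u\,R(c;u,v)+v\,R(c;v,u)\,,\quad
R(c;u,v)=(c^2-v^2)^2+2u^2v^2-\frac23u^2c^2+\frac{u^4}{5}\,,
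\end{equation}
and $R$ depends only on the squares of its arguments. Moreover $R(c;u,v)=\Phi(u;v+c,v-c)$, with
\begin{equation}
\Phi(\omega;X,Y)\equiv X^2Y^2+\frac{\omega^2}{3}\left(X^2+4XY+Y^2\right)+\frac{\omega^4}{5}\,.
\end{equation}
Now $K_s=g(E,E)-g(E,\abs a+\abs b)$ and $K_u=g(b,E-\abs a)-g(b,\abs b)$. We apply \eqref{eq:split}
with $(c,u,v)=(E,\abs a,\abs b)$ and $(b,E,-\abs a)$, and drop the absolute values inside $R$. Since
$E+b=p_1+p_3$, $E-b=p_2+p_4$, $E+a=p_1+p_4$, $E-a=p_2+p_3$, $a+b=p_1-p_2$ and $a-b=p_4-p_3$, we
obtain the \textbf{channel decomposition}
\begin{subequations}
\label{eq:channels}
\begin{align}
K_s&=\tfrac{8}{15}E^5-\abs a\,\Phi(a;p_1+p_3,-p_2-p_4)-\abs b\,\Phi(b;p_1+p_4,-p_2-p_3)\,,\\
K_u&=E\,\Phi(E;p_1-p_2,p_4-p_3)-\abs a\,\Phi(a;p_1+p_3,p_2+p_4)-\tfrac{8}{15}\abs b^5\,.
\end{align}
\end{subequations}
It holds for all positive momenta which conserve energy, with no distinction of
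cases.\footnote{For $(p_1,p_2,p_3,p_4)=(1,3,2,2)$, both \eqref{eq:K} and \eqref{eq:channels} give
$K_s=1696/15$ and $K_u=496/15$.} No term contains the product $\abs a\abs b$. Each one is a
polynomial times the modulus of a single channel energy.

\subsection{Convolution form}

Every entry of $\cS$ in \eqref{eq:Sigma2} is a sum of $4N_\nu^2$ products
$\chi_2(p_2)\chi_3(p_3)\chi_4(p_4)$, where $\chi_j$ is an entry of the matrix carried by particle
$j$. It is therefore enough to treat scalar functions, and the ordering of the matrices plays no
role. We set $\chi_j=0$ for negative arguments, and define for $n=0,1,2$ the pair functions
\begin{equation}
\label{eq:Pi}
\begin{aligned}
\Pi^{34}_n(E)&=\int\dd p_3\,(E-2p_3)^n\,\chi_3(p_3)\,\chi_4(E-p_3)\,,\\
\Pi^{2j}_n(\omega)&=\int\dd p_2\,(2p_2+\omega)^n\,\chi_2(p_2)\,\chi_j(p_2+\omega)\qquad(j=3,4)\,.
\end{aligned}
\end{equation}
They do not depend on $p_1$. In \eqref{eq:channels}, the second argument of $\Phi$ is always
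$X=2p_1-\omega$, where $\omega$ is the first one. We thus write
$\abs\omega\Phi=\sum_{n=0}^2\phi_n(\omega)Y^n$, with
\begin{equation}
\phi_0=\abs\omega^3\left(\frac{X^2}{3}+\frac{\omega^2}{5}\right),\quad
\phi_1=\frac43\abs\omega^3X\,,\quad
\phi_2=\abs\omega\left(X^2+\frac{\omega^2}{3}\right),\quad X=2p_1-\omega\,.
\end{equation}
In each term of \eqref{eq:channels} we integrate first over the pair which does not contain
particle $1$. This gives the \textbf{factorised collision integrals}
\begin{subequations}
\label{eq:fact}
\begin{align}
\int\dd p_3\,\dd p_4\,K_s\,\chi_2\chi_3\chi_4
&=\frac{8}{15}\int\dd\omega\,\chi_2(\omega-p_1)\,\omega^5\,\Pi^{34}_0\nonumber\\
&\quad-\sum_{n=0}^2(-1)^n\int\dd\omega\,\phi_n
\left[\chi_3(p_1-\omega)\,\Pi^{24}_n+\chi_4(p_1-\omega)\,\Pi^{23}_n\right],\\
\int\dd p_3\,\dd p_4\,K_u\,\chi_2\chi_3\chi_4
&=\sum_{n=0}^2\int\dd\omega\,\phi_n
\left[\chi_2(\omega-p_1)\,\Pi^{34}_n-\chi_3(p_1-\omega)\,\Pi^{24}_n\right]\nonumber\\
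&\quad-\frac{8}{15}\int\dd\omega\,\chi_4(p_1-\omega)\,\abs\omega^5\,\Pi^{23}_0\,,
\end{align}
\end{subequations}
where $\phi_n$ and $\Pi_n$ are evaluated at $\omega$. For spectra which decrease faster than any
power, every term converges absolutely. Indeed $\chi_3$ and $\chi_4$ decay in $\Sigma^<$, while in
$\Sigma^>$ the function $\chi_2$ decays and $p_3,p_4\le p_1+p_2$.

The weights in \eqref{eq:Pi} are polynomials in the two momenta of the pair, and the $\phi_n$ are
polynomials in $p_1$. Once they are expanded, \eqref{eq:Pi} and \eqref{eq:fact} consist of a fixed
number of one-dimensional convolutions and correlations.

\section{Numerical schemes}
\label{sec:num}

\subsection{Linear momentum grid}
\label{sec:grid}

Take the momenta $h,2h,\dots,Nh\equiv\Lambda$, with $\Lambda\ge T$. The direct method replaces the
integral \eqref{eq:Sigma2} by $h^2$ times the sum over all grid momenta with $p_1+p_2=p_3+p_4$. We
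show in appendix~\ref{app:H} that this discrete term conserves the neutrino number, the antineutrino
number and the total energy, and that it never decreases the entropy.

\paragraph{Self-interactions.}
Equation \eqref{eq:channels} holds at each point of the grid, so \eqref{eq:Pi} and \eqref{eq:fact}
hold for the sums as well. They involve $\cO(N_\nu^4)$ discrete convolutions of length $\cO(N)$,
which are computed by fast Fourier transforms after padding with zeros. \emph{The direct sum is thus
reproduced exactly, at all $N$ momenta, in $\cO(N\log N)$ operations and with $\cO(N)$ memory.}
Quadrature weights attached to individual momenta, such as Simpson weights, can be absorbed in the
$\chi_j$.

\paragraph{Charged leptons.}
With $m_e\neq0$ the kernels of \eqref{eq:Sigmae} are not polynomial. However, we prove in
appendix~\ref{app:tree} that they are analytic in $p'$ away from the three points $0$, $p$ and
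$m_e^2/p$, with bounds which are uniform in $m_e/T$. On an interval which is short compared with its
distance to these points, they can be replaced by polynomials of degree $\cO(\lambda)$, where
$\lambda=\ln(N/\epsilon)$. The grid sums \eqref{eq:Sigmae} are then obtained at all $N$ momenta,
with an error below $\epsilon\,G_F^2\Lambda^5$, from $\cO(N\lambda^2)$ operations and kernel values.
Each kernel value costs at most $\cO(\lambda^4)$ operations. \emph{The complete collision term
therefore costs $\cO(N\lambda^6)$ operations.}

\paragraph{A quadratic variant.}
These counts are asymptotic and assume exact arithmetic. The three terms of \eqref{eq:channels}
nearly cancel when one momentum is much smaller than the others, and Fourier transforms spread
rounding errors into the tail of the spectrum. For moderate $N$, the following variant may be
preferable.

At fixed $E$, \eqref{eq:K} has the form $K_s=\kappa(\max(X,Y))$, with $X=\abs{p_1-p_2}$,
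$Y=\abs{p_3-p_4}$, and $\kappa\ge0$ given as a product by \eqref{eq:g}. Let $Z(Y)$ be the sum of
$\chi_3\chi_4$ over the pairs with given $E$ and $Y$. Then
\begin{equation}
\sum_Y\kappa(\max(X,Y))\,Z(Y)=\kappa(X)\sum_{Y\le X}Z(Y)+\sum_{Y>X}\kappa(Y)Z(Y)\,.
\end{equation}
Two running sums give this for all $X$ in $\cO(N)$ operations, and there are $\cO(N)$ values of
$E$. The same applies to $K_u$, which at fixed $b$ is a function of $\min(p_1+p_4,p_2+p_3)$. The
direct sum is thus reproduced in $\cO(N^2)$ operations with non-negative weights only. The charged
lepton terms are then summed directly from a table of $\cO(N^2)$ kernel values
(appendix~\ref{app:W}).

\subsection{Jacobian and implicit time steps}

\paragraph{Jacobian.}
The derivative of the discrete version of \eqref{eq:Sigma2} with respect to $\chi_j(p_j)$ is a
single sum over the remaining pair,
\begin{equation}
\label{eq:jac}
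h^2\sum_{p_k}K(p_1,p_2,p_3,p_4)\,\chi_k(p_k)\,\chi_l(p_l)\,,
\end{equation}
in which the channel energy $\omega$ of the pairing $(1j)(kl)$ is fixed. The two other channel
energies are linear in $p_k$. By \eqref{eq:channels}, $K$ is therefore a polynomial of degree at
most five in $p_k$ on each of at most three known intervals. We tabulate the partial sums of
$p_k^n\chi_k\chi_l$, for $n\le5$, for every $\omega$ and every upper limit. This takes $\cO(N^2)$
operations, and each sum \eqref{eq:jac} is then a combination of a fixed number of table entries.
The derivatives of \eqref{eq:Sigmae} are given by the kernel values, and those of the explicit
factors $\vrho$ in \eqref{eq:QKE} are diagonal in momentum. \emph{The whole Jacobian is thus
obtained from $\cO(N^2)$ operations and kernel values.}

\paragraph{Linear system.}
An implicit step of size $\tau$ requires the solution of $(1-\tau J)\,\delta=r$, where $J$ is the
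Jacobian. An LU decomposition would bring back a cubic cost. It can be avoided because $\Sigma$ is
multilinear, so that a product $J\delta$ costs only a fixed number of collision terms.

We keep $T$ and the moments entering $\mathcal H$ and $H$ fixed. Their variations add a fixed number
of unknowns, which are removed by block elimination. We then split $1-\tau J=D-\tau B$, with
\begin{equation}
D\delta=\delta+i\tau[\mathcal H,\delta]+\tau\{\Sigma^<+\Sigma^>,\delta\}\,,\qquad
B\delta=\{\delta\Sigma^<,1-\vrho\}-\{\delta\Sigma^>,\vrho\}\,.
\end{equation}
The operator $D$ is diagonal in momentum and is inverted in $\cO(N)$ operations.\footnote{A local
damping rate is used in a similar way in the fixed-point iteration of ref.~\cite{NBE}.} We use the
norm $\norm\delta^2=h\sum_pp^2\,\Tr\,\delta(p)^2$, summed over neutrinos and antineutrinos. The
commutator is antisymmetric and $\Sigma^\lessgtr\ge0$ (appendices~\ref{app:W} and \ref{app:H}), so
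$\langle\delta,D\delta\rangle\ge\norm\delta^2$ and $\norm{D^{-1}}\le1$.

By \eqref{eq:Kbound} and \eqref{eq:Wbound}, the block of $B$ which maps $\delta(p')$ to the momentum
$p$ has norm at most $CG_F^2\Lambda^4h\,p'/p$. The factor $p'/p$ disappears in an orthonormal basis.
The Hilbert-Schmidt norm of $\tau B$ is thus at most $\theta\equiv C\tau G_F^2\Lambda^5$, whatever
the value of $N$.

We apply GMRES~\cite{Saad} to $A=D^{-1}(1-\tau J)=1-\tau D^{-1}B$. Moret~\cite{Moret} showed that
its residuals satisfy $\norm{r_k}\le\norm{r_0}\prod_{j=1}^k\sigma_j(A-1)\,\sigma_j(A^{-1})$, where
the $\sigma_j$ are the singular values in decreasing order. The inequality between arithmetic and
geometric means gives $\prod_{j\le k}\sigma_j(A-1)\le(\theta/\sqrt k)^k$. Since
$A^{-1}=1+\tau(1-\tau J)^{-1}B$, we conclude that
\begin{equation}
\label{eq:gmres}
\frac{\norm{r_k}}{\norm{r_0}}\le\left[\frac{\theta(1+\mu\theta)}{\sqrt k}\right]^k,\qquad
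\mu\equiv\norm{(1-\tau J)^{-1}}\,.
\end{equation}
The residual is reduced by a factor $\epsilon$ as soon as
$k\ge\max[4\theta^2(1+\mu\theta)^2,\log_2(1/\epsilon)]$. At fixed cutoff and step size, and as long
as the implicit step is well posed ($\mu$ bounded), this number depends neither on $N$ nor on the
oscillation frequencies. The ATAO projection is orthogonal, so the same estimate holds in that
approximation. The bound is large when $\theta\gg1$, and we use it only to establish the scaling
with $N$.

\subsection{Exact integration in a Laguerre basis}
\label{sec:Laguerre}

Smooth spectra are efficiently described by orthogonal polynomials~\cite{Esposito,Birrell}, but the
collision integrals are then still computed by quadrature. The factorisation makes this unnecessary
for self-interactions. We measure momenta in units of any reference scale and take
\begin{equation}
\label{eq:Lag}
\vrho(p)=\sum_{n<N}c_n\,\ell_n(p)\,,\qquad\ell_n(p)=e^{-p/2}L_n(p)\,,
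\end{equation}
with matrix coefficients $c_n$, and similarly for $\bvrho$.

The $\ell_n$ are orthonormal on $p>0$. Their Laplace transforms are $z^n(1-z)$, with
$z=(s-\frac12)/(s+\frac12)$. This gives the classical convolution rule~\cite{Keilson} and, by taking
the adjoint, a rule for correlations:
\begin{equation}
\label{eq:Lagconv}
\int_0^p\dd r\,\ell_m(p-r)\ell_n(r)=\ell_{m+n}-\ell_{m+n+1}\,,\qquad
\int_0^\infty\dd r\,\ell_m(p+r)\ell_n(r)=\ell_{m-n}-\ell_{m-n-1}\,,
\end{equation}
with $\ell_n=0$ for $n<0$. Both are discrete convolutions of the coefficients. Multiplication by $p$
and the integral $I_\infty\chi=\int_p^\infty\chi$ cost $\cO(N)$ operations, through the recurrences
\begin{equation}
\label{eq:Lagrec}
\begin{gathered}
p\,\ell_n=(2n+1)\ell_n-(n+1)\ell_{n+1}-n\ell_{n-1}\,,\\
I_\infty(\ell_{n+1}+\ell_n)=2(\ell_{n+1}-\ell_n)\,,\qquad I_\infty\ell_0=2\ell_0\,.
\end{gathered}
\end{equation}
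The same is true of $I_0\chi=\int_0^p\chi=(I_\infty\chi)(0)-I_\infty\chi$.

The Pauli factors $1-\vrho$ bring in polynomials of bounded degree. The convolution of $\chi$ with
$p^k$ is $k!\,I_0^{k+1}\chi$. For decaying $\chi$, we have
$\int_0^\infty\dd r\,\chi(p+r)r^k=k!\,I_\infty^{k+1}\chi$, whose values at $p=0$ also give the
polynomial $\int_0^\infty\dd r\,(p+r)^k\chi(r)$. Sums of a finite Laguerre series and a polynomial
are thus closed under all these operations, provided that each correlation has one decaying factor.

This condition is met in \eqref{eq:Pi} and \eqref{eq:fact}, once the two signs of $\omega$ are
separated:
\begin{itemize}
\item $\Pi^{34}$ is a convolution, and it is then correlated with $\chi_2$. In $\Sigma^<$ the
function $\Pi^{34}$ decays, and in $\Sigma^>$ the function $\chi_2$ does.
\item $\Pi^{24}$ is a correlation of $\chi_2$ and $\chi_4$, one of which always decays. Its part
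$\omega>0$ is then convolved with $\chi_3$, and its part $\omega<0$ is correlated with $\chi_3$. In
$\Sigma^<$ the function $\chi_3$ decays. In $\Sigma^>$ the part $\omega<0$ of $\Pi^{24}$ decays,
because $p_2=p_4+\abs\omega$.
\item $\Pi^{23}$ is treated in the same way, with $3\leftrightarrow4$.
\end{itemize}
\emph{Hence $p^2\Sigma^\lessgtr_\nu(p)$ is exactly the sum of a Laguerre series with $\cO(N)$ terms
and of a polynomial of bounded degree, and all its coefficients are obtained in $\cO(N\log N)$
operations.} There is no cutoff and no quadrature. Values at any $N$ points, such as the
Gauss-Laguerre nodes used in ref.~\cite{FPV}, follow in $\cO(N^2)$ operations.

The only error left is the truncation of \eqref{eq:Lag}. Let
$\norm\vrho_*=\sup_p(1+p)^6\norm{\vrho(p)}$. From $K\le32p_1^2p_2p_3p_4$ and trilinearity, two sets
of spectra which are bounded in this norm and differ by $\eta$ have self-interaction terms which
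differ by at most $C(1+p)^3\eta$. Suppose now that $\norm{c_n}\le Ce^{-\gamma\sqrt n}$ for some
$\gamma>0$. This is the rate for functions which are analytic and decay exponentially in a parabola
enclosing the positive axis~\cite{Szasz}, Fermi-Dirac spectra in particular. Using
$\abs{\ell_n}\le1$ and \eqref{eq:Lagrec}, we get $\eta\le C\sum_{n\ge N}n^6e^{-\gamma\sqrt n}$, so an
accuracy $\epsilon$ requires only $N=\cO(\ln^2\epsilon)$ modes. This last statement is conditional:
we do not prove that the solution of the QKE keeps such a decay rate.

\section{Energy transfer near equilibrium}
\label{sec:check}

The decomposition \eqref{eq:channels} also allows thermal integrals to be done by hand, which
provides a test against existing numerical work. Consider one flavour at temperature $T$, with
couplings $g_L$ and $g_R$ to massless electrons at temperature $T+\delta T$. The kernels are then
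$K_s+K_u$ for scattering on $e^\mp$, and $K_u$ for annihilation.

To first order, gain minus loss equals $w\,\omega\,\delta T/T^2$, where $w=f_1f_2(1-f_3)(1-f_4)$,
and $\omega=a$ for scattering or $\omega=E$ for annihilation. By symmetry, the energy $p_1$ which
weights the collision term can be replaced by $\omega/2$. The heating rate of neutrinos and
antineutrinos per unit volume is therefore
\begin{equation}
\label{eq:J}
\mathcal Q=\frac{G_F^2(g_L^2+g_R^2)}{8\pi^5}\,\mathcal J\,T^8\delta T\,,\qquad
\mathcal J=\int\dd p_1\dd p_2\dd p_3\,w\left[(K_s+K_u)\,a^2+K_u\,E^2\right]_{T=1}.
\end{equation}
We show in appendix~\ref{app:FD} that
\begin{equation}
\label{eq:Jclosed}
\mathcal J=-\frac{88}{15}\pi^6\zeta(3)+\frac{1892}{9}\pi^4\zeta(5)+\frac{16688}{3}\pi^2\zeta(7)
-60060\,\zeta(9)\,,\qquad\frac{\mathcal J}{256}\simeq37.629\,.
\end{equation}
In ref.~\cite{Escudero}, eq.~(2.27), the same rate is parametrised by
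$\mathcal J/256=36f_{a1}(0)+7f_{s1}(0)$, and numerical integration gives $f_{a1}(0)=0.884$ and
$f_{s1}(0)=0.829$. These values yield $37.63$, with a rounding uncertainty of $0.02$, in agreement
with \eqref{eq:Jclosed}. Maxwell-Boltzmann statistics would give $43$.

\section{Conclusions}

We have shown that the cost of the collision term of neutrino decoupling is not set by the number of
independent energies in a collision. The self-interaction kernels split into three separable
channels, and the charged lepton kernels are analytic away from three points. The complete term can
therefore be evaluated in nearly linear time, and its Jacobian in quadratic time, where both were
cubic in ref.~\cite{FPV}. No physical approximation is added. On a given grid the equations are
those of the direct method, up to the chosen tolerance, so they determine the same $\Neff$ and the
same spectra for nucleosynthesis. In a Laguerre basis, the self-interaction integrals carry no
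quadrature error at all.

The gain is largest when many momenta are needed. If neutrinos are injected up to an energy
$E_{\max}$, both $N$ and the number of explicit time steps grow like $E_{\max}$~\cite{DSMC}. The
cost of a grid calculation then drops from $E_{\max}^4$ to $E_{\max}^2$ up to logarithms. This is to
be compared with a scaling between $E_{\max}$ and $E_{\max}^2$ for particle simulations, which have
statistical noise.

We have not implemented these schemes, so we report neither timings nor a new value of $\Neff$. The
grid size at which each variant becomes advantageous, and the effect of rounding errors, remain to
be measured. The uncertainty on $\Neff$ due to radiative corrections to the collision rates is a
separate question, which is not affected by this work.

\appendix

\section{Charged lepton kernels}
\label{app:W}

We start from the expressions of ref.~\cite{deSalas}, which are those used in ref.~\cite{FPV}. With
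the prefactor of \eqref{eq:Sigma9}, scattering on $e^-$ and $e^+$ contributes
\begin{equation}
f_4(1-f_2)\Big\{4\big[(p_1\cdot p_2)(p_3\cdot p_4)+(p_1\cdot p_4)(p_2\cdot p_3)\big]\mathcal G_+(\vrho_3)
-4m_e^2(p_1\cdot p_3)\,\mathcal G_\times(\vrho_3)\Big\}\,.
\end{equation}
Annihilation, symmetrised in $3\leftrightarrow4$, contributes
\begin{equation}
f_3f_4\Big\{2\big[(p_1\cdot p_3)(p_2\cdot p_4)+(p_1\cdot p_4)(p_2\cdot p_3)\big]\mathcal G_+(1-\bvrho_2)
+2m_e^2(p_1\cdot p_2)\,\mathcal G_\times(1-\bvrho_2)\Big\}\,.
\end{equation}
We pair the two neutrinos in \eqref{eq:phase}. Let $(\omega,\vec q\,)$ be the four-momentum which
they give to the plasma, and set $Q^2=q^2-\omega^2$ and $\beta^2=1+4m_e^2/Q^2$.

Define the four-vectors $\mathsf P=p_1+p_3$ and $\mathsf Y=p_2+p_4$ for scattering, or
$\mathsf P=p_1-p_2$ and $\mathsf Y=p_3-p_4$ for annihilation, with time components $P$ and $Y$. They
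are orthogonal to $(\omega,\vec q\,)$, and their squares are $Q^2$ and $Q^2+4m_e^2$. Their components
transverse to $\vec q$ thus satisfy $P_\perp^2=Q^2(P^2/q^2-1)$ and $Y_\perp^2=Q^2(Y^2/q^2-\beta^2)$,
and $\mathsf P\cdot\mathsf Y=PYQ^2/q^2-P_\perp Y_\perp\cos\varphi$. Each square bracket above equals
$[(\mathsf P\cdot\mathsf Y)^2+Q^4]/8$. Averaging over $\varphi$ and using $1-f(E)=f(-E)$, we obtain
\eqref{eq:Sigmae} with
\begin{gather}
\label{eq:W}
W_\sigma=\frac12\int\dd q\,\dd Y\,M_\sigma\,f\Big(\frac{\omega+Y}{2}\Big)f\Big(\frac{\omega-Y}{2}\Big)\,,\\
M_+=\frac{Q^4}{2}\left[1+\frac{P^2Y^2}{q^4}+\frac{(P^2-q^2)(Y^2-q^2\beta^2)}{2q^4}\right],\qquad
M_\times=-2m_e^2Q^2\,.\nonumber
\end{gather}
The variables and domains are
\begin{equation}
\begin{aligned}
&\text{scattering:}&&\omega=p-p',&&P=p+p',&&\abs\omega<q<P,&&Y>q\beta\,,\\
&\text{annihilation:}&&\omega=p+p',&&P=p-p',&&\abs P<q<\sqrt{\omega^2-4m_e^2},&&0<Y<q\beta\,.
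\end{aligned}
\end{equation}
For annihilation we folded the range of $Y$, and $W^{\rm ann}=0$ if $pp'\le m_e^2$.

All three terms of $M_+$ are non-negative. For scattering we have
$P^2Y^2/q^4\ge\beta^2\ge4m_e^2/Q^2$, and for annihilation $\abs{Q^2}\ge4m_e^2$. Denoting the two
lepton energies by $E_+\ge E_-$, and bounding each scalar product by twice the product of the
energies, we get
\begin{equation}
\label{eq:Mbound}
\abs{M_\times}\le M_+\le32\,pp'E_+E_-\,.
\end{equation}
With $G_\pm=G_L\pm G_R$, we have
$M_+\mathcal G_+(A)+M_\times\mathcal G_\times(A)=\frac12\sum_\pm(M_+\pm M_\times)G_\pm AG_\pm$.
Hence $\Sigma_e^\lessgtr\ge0$.

Note that $M_\sigma$ is of first degree in $Y^2$ and in $P^2$, and that $P$ enters the domain only
as an end point for $q$. At fixed $\omega$, running integrals in $Y$ and then in $q$ give $W_\sigma$
for all $P$. If these integrals are resolved with $\cO(N)$ nodes, the whole table of kernel values
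costs $\cO(N^2)$ operations.

\section{Fast summation of the charged lepton terms}
\label{app:tree}

\paragraph{Analyticity.}
Fix $p>0$ and let $d(p_0)$ be the distance from $p_0>0$ to the set $\{0,p,m_e^2/p\}$. We prove that
there are numerical constants $0<c_0<1$ and $C$ such that every kernel $W$, in $\Sigma^<$ or in
$\Sigma^>$, extends analytically to a complex disc on which
\begin{equation}
\label{eq:Wbound}
\abs{W(p,p')}\le C\,p\,p_0\,(p+p_0+T)^4\qquad\text{for}\quad\abs{p'-p_0}\le c_0\,d(p_0)\,.
\end{equation}
For annihilation we may assume $pp_0>m_e^2$, since the kernel vanishes otherwise.

Consider the quantities $p'$, $\pm(p-p')$ and, for annihilation, $pp'-m_e^2$, with the sign chosen
so that they are positive at $p_0$. On the disc, each of them differs from its value at $p_0$ by a
factor $1+z$ with $\abs z\le c_0$. This property is preserved by sums with positive coefficients. It
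is also preserved by products, quotients and square roots, if $c_0$ is small and is replaced by a
fixed multiple. Call an expression \emph{subtraction-free} if it is built from these quantities and
from positive constants by a bounded number of such operations. For small enough $c_0$, any such
expression $F$ is analytic on the disc and obeys $\abs{F/F_0-1}\le1/2$, where $F_0$ is its value at
$p_0$.

We now map the integration domains onto fixed ones. For scattering, set $Q^2=4pp'v$ and
$Y=q\beta+r$, with $0<v<1$ and $r>0$. Then
\begin{equation}
\begin{gathered}
q^2=\omega^2+Q^2\,,\qquad\dd q\,\dd Y=\frac{2pp'}{q}\,\dd v\,\dd r\,,\\
(P^2-q^2)(Y^2-q^2\beta^2)=4pp'(1-v)\,r(r+2q\beta)\,,\\
2E_+=Y+\abs\omega\,,\qquad2E_-=r+\frac{Q^2+4m_e^2q^2/Q^2}{q\beta+\abs\omega}\,,
\end{gathered}
\end{equation}
where $\abs\omega$ stands for $\pm(p-p')$. For annihilation, set $\Delta=4(pp'-m_e^2)$,
$s=-Q^2=4m_e^2+\Delta v$ and $Y=q\beta\xi$, with $0<v,\xi<1$. Then
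\begin{equation}
\begin{gathered}
q^2=P^2+\Delta(1-v)\,,\qquad\beta^2=\frac{\Delta v}{s}\,,\qquad
\dd q\,\dd Y=\frac{\Delta\beta}{2}\,\dd v\,\dd\xi\,,\\
(P^2-q^2)(Y^2-q^2\beta^2)=\Delta(1-v)\,q^2\beta^2(1-\xi^2)\,,\\
2E_+=\omega+Y\,,\qquad4E_+E_-=s+q^2(1-\xi^2)+\frac{4m_e^2q^2\xi^2}{s}\,.
\end{gathered}
\end{equation}
In both cases the measure, $M_+$, $\pm M_\times$ and $E_\pm$ are subtraction-free.

In particular the lepton energies stay in the sector $\abs{\arg E}\le\pi/6$, on which
$\abs{1+e^{-E/T}}$ is bounded from below. Thus $\abs{1-f(E)}\le C$ and
$\abs{f(E)}\le Ce^{-E_0/2T}$. For scattering, one of the two statistical factors is always of the
second kind. By \eqref{eq:Mbound}, the integrand is then dominated by
$Cpp_0E_+E_-e^{-E_-/2T}\dd q\,\dd Y$, evaluated at $p_0$. There $\dd Y=2\,\dd E_-$,
$E_+=E_-+\abs\omega$ and $q<p+p_0$. For annihilation, the same bound holds without the exponential,
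and $q$, $Y$ and $E_\pm$ are all below $p+p_0$. These majorants are integrable, so $W$ is analytic,
and their integrals give \eqref{eq:Wbound}.

\paragraph{Summation.}
We use a tree code~\cite{Barnes} with Chebyshev interpolation~\cite{Fong}. Divide the grid
recursively into halves. For a given $p$, call a cell \emph{far} if its length is at most
$c_0d(p_0)$, where $p_0$ is its centre. At each level only $\cO(1/c_0)$ cells are not far. The grid
is therefore a disjoint union of $\cO(\log N)$ far cells and $\cO(1)$ single points.

On a far cell, $W(p,\cdot)$ is analytic in a disc whose radius is the length of the cell, and it is
bounded there by $Cp\Lambda^5$. Its interpolating polynomial at $n$ Chebyshev nodes $x_k$ thus has
an error below $Cp\Lambda^52^{-n}$. If $\mathcal L_k$ are the Lagrange polynomials, the contribution
of the cell is replaced by
\begin{equation}
\sum_{k=1}^nW(p,x_k)\;h\sum_{p'\in\,\text{cell}}\mathcal L_k(p')\,\chi(p')\,.
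\end{equation}
The inner sums do not depend on $p$. With the barycentric formula they cost $\cO(nN)$ operations per
level. The outer sums need $\cO(n\log N)$ operations and kernel values for each $p$. For
$\abs\chi\le1$ and $p\ge h$, the error on $\Sigma_e$ is at most $CN2^{-n}G_F^2\Lambda^5$. Taking
$n=\cO(\lambda)$ gives the result used in section~\ref{sec:grid}.

\paragraph{Kernel values.}
The expressions above are also subtraction-free in $v$, $1-v$, $r$, $\xi$ and $1-\xi$. The integrand
is thus analytic, with the same majorant, when these variables change by a small relative amount. We
divide their ranges into cells which shrink geometrically towards the end points. On each cell, a
Gauss rule with $\cO(\lambda)$ nodes per variable has an error below $e^{-C\lambda}$ times the
integral of the majorant.

The parts of the domain within $\delta$ of an end point of $v$, $\xi$ or $r/\Lambda$ correspond to a
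range of $q$ or $Y$ of length $\cO(\Lambda\sqrt\delta)$. The part $r>C\lambda T$ is exponentially
suppressed, since $E_-\ge r/2$. With $\delta=e^{-C\lambda}$ these parts can be dropped, which leaves
$\cO(\lambda)$ cells per variable. One kernel value therefore costs $\cO(\lambda^4)$ operations.

\section{Positivity, conservation laws and entropy}
\label{app:H}

We adapt Boltzmann's argument to the grid. For density matrices in the continuum, see
ref.~\cite{SiglRaffelt}. If $P_x$ is the projector on a unit vector $x$ of flavour space, the
definition \eqref{eq:S} gives
\begin{equation}
\langle t|\cS(P_x,P_y,P_z)|t\rangle=\big\lvert\ov tx\ov yz+\ov tz\ov yx\big\rvert^2\,.
\end{equation}
By linearity, $\cS$ is positive when its three arguments are. Hence $\Sigma_\nu^\lessgtr\ge0$.

Diagonalise $\vrho$ and $\bvrho$ at each momentum, and denote by $|j\rangle$ and $n_j$ an
eigenvector and its eigenvalue for particle $j$. The two terms of \eqref{eq:Sigma2} carry the
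non-negative weights
\begin{equation}
\tfrac12K_s\big\lvert\ov13\ov24+\ov14\ov23\big\rvert^2\,,\qquad
K_u\big\lvert\ov13\ov42+\ov12\ov43\big\rvert^2\,.
\end{equation}
The kernels depend only on $E$, $\abs a$ and $\abs b$. These weights and the set of grid quadruples
are therefore invariant under $(1,2)\leftrightarrow(3,4)$ and under $(1,3)\leftrightarrow(2,4)$. In
the second term, the latter exchange maps the neutrino equation to the antineutrino one.

Let $\psi(p)$ and $\bar\psi(p)$ be diagonal in these eigenbases. By the two symmetries,
$\sum_pp^2\,\Tr(\psi\,\mathcal I_\nu+\bar\psi\,\bar{\mathcal I}_\nu)$ is a sum, with non-negative
coefficients, of the terms
\begin{equation}
(\psi_1+\psi_2-\psi_3-\psi_4)\left[n_3n_4(1-n_1)(1-n_2)-n_1n_2(1-n_3)(1-n_4)\right].
\end{equation}
They vanish for $(\psi,\bar\psi)=(1,0)$, $(0,1)$ and $(p,p)$, which gives the three conservation
laws. The entropy production corresponds to $\psi_j=\ln[(1-n_j)/n_j]$. Each term then has the form
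$(x-y)\ln(x/y)\ge0$.

\section{Fermi-Dirac integrals}
\label{app:FD}

\paragraph{Extension to energies of both signs.}
Take real $k_j$ with $\sum_jk_j=0$, and set $c=k_1+k_2$, $u=k_1+k_3$, $v=k_1+k_4$. For
$k=(p_1,p_2,-p_3,-p_4)$ and $T=1$, the weight in \eqref{eq:J} is $w=\prod_j\varsigma(k_j)$, with
$\varsigma(k)=1/[2\cosh(k/2)]$. As a function of $(c,u,v)$, it is symmetric and even in each
variable. Define $\mathcal K$ to be even in each variable, with
\begin{equation}
\mathcal K=\big[g(c,c)-g(c,u+v)\big]_++\big[g(c,\abs{u-v})-g(c,c)\big]_+\qquad(c,u,v\ge0)\,,
\end{equation}
where $[x]_+=(x+\abs x)/2$. On the regions $c>u+v$, $v>c+u$ and $u>c+v$, the product
$u^2\mathcal K$ equals $K_sa^2$, $K_ua^2$ and $K_uE^2$, with $(E,\abs a,\abs b)=(c,u,v)$, $(v,u,c)$
and $(u,v,c)$ respectively. It vanishes elsewhere in the octant. Since
$\dd c\,\dd u\,\dd v=2\,\dd k_1\dd k_2\dd k_3$, counting the signs gives
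$2\mathcal J=\int\dd k_1\dd k_2\dd k_3\,w\,u^2\mathcal K$.

Because $g$ is odd and increasing in its second argument,
\begin{equation}
\mathcal K=\frac12\sum_{\pm,\pm}\big\lvert g(c,c)-g(c,\pm u\pm v)\big\rvert
-g(c,\abs u+\abs v)-\frac{8}{15}\abs c^5\,.
\end{equation}
The four arguments $\pm u\pm v$ are $c-2k_1$, $c-2k_2$, $c+2k_3$ and $c+2k_4$. Equations
\eqref{eq:g} and \eqref{eq:split} then give
\begin{multline}
\label{eq:Kfull}
\mathcal K=\frac{8}{15}\sum_j\abs{k_j}^3\left(k_j^2+5k_jk_{j'}+10k_{j'}^2\right)\\
-\abs u\,\Phi(u;v+c,v-c)-\abs v\,\Phi(v;u+c,u-c)-\frac{8}{15}\abs c^5\,,
\end{multline}
where $j'$ is the partner of $j$ in the pairing $(12)(34)$.

\paragraph{Channel terms.}
At fixed channel energy $\omega$, the differences $X$ and $Y$ of the $k_j$ within the two pairs are
independent. Each has the weight $1/[2\cosh(\omega/2)+2\cosh(X/2)]$, whose integral over $k_j$ is
$\omega/[2\sinh(\omega/2)]$, and whose characteristic function is
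$2\pi\sin(\omega t)/[\omega\sinh(2\pi t)]$. The odd moments vanish, and
\begin{equation}
\mu_2=\frac{\omega^2+4\pi^2}{3}\,,\qquad\mu_4=\frac{3\omega^2+28\pi^2}{5}\,\mu_2\,.
\end{equation}
We have $u=\omega$ in the first channel and $u=(X+Y)/2$ in the other two. After multiplication by
$u^2$, the three terms in the second line of \eqref{eq:Kfull} average to $-\abs\omega$ times
\begin{multline}
\omega^2\Big(\mu_2^2+\frac23\omega^2\mu_2+\frac{\omega^4}{5}\Big)
+\frac12\Big(\mu_2\mu_4+\frac{\omega^2}{3}(\mu_4+5\mu_2^2)+\frac{\omega^4}{5}\mu_2\Big)
+\frac{4}{15}\omega^4\mu_2\\
=\frac{110\,\omega^6+544\pi^2\omega^4+1016\pi^4\omega^2+672\pi^6}{135}\,.
\end{multline}

\paragraph{Single-particle terms.}
The four terms in the first line of \eqref{eq:Kfull} contribute equally, so we fix $k_1=k$. The
Fourier transform of $\varsigma$ is $\pi\,\mathrm{sech}(\pi t)$, and
$(\mathrm{sech}^n)''=n^2\,\mathrm{sech}^n-n(n+1)\,\mathrm{sech}^{n+2}$. It follows that the integral
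of $\varsigma(k_2)\varsigma(k_3)\varsigma(k_4)$ is $\varsigma(k)(k^2+\pi^2)/2$, with the moments
\begin{equation}
\begin{gathered}
\langle k_2\rangle=-\frac k3\,,\qquad\langle k_2^2\rangle=\frac{k^2+3\pi^2}{6}\,,\qquad
\langle k_2k_3\rangle=\frac{k^2-3\pi^2}{12}\,,\\
\langle k_2k_3^2\rangle=-\frac{k(k^2-\pi^2)}{30}\,,\qquad
\langle k_2^2k_3^2\rangle=\frac{k^4+4\pi^2k^2+45\pi^4}{90}\,.
\end{gathered}
\end{equation}
They give $\langle(k^2+5kk_2+10k_2^2)(k+k_3)^2\rangle=(11k^4+77\pi^2k^2+90\pi^4)/18$. Adding the two
kinds of terms, we find
\begin{multline}
\mathcal J=\frac{1}{135}\int_0^\infty\dd k\,k^3\bigg[
\frac{8\,(11k^6+88\pi^2k^4+167\pi^4k^2+90\pi^6)}{4\cosh^2(k/2)}\\
-\frac{110k^6+544\pi^2k^4+1016\pi^4k^2+672\pi^6}{4\sinh^2(k/2)}\bigg]\,.
\end{multline}
The integrals of $k^n/[4\sinh^2(k/2)]$ and $k^n/[4\cosh^2(k/2)]$ are $n!\,\zeta(n)$ and
$(1-2^{1-n})\,n!\,\zeta(n)$, which leads to \eqref{eq:Jclosed}.

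\end{document}
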